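\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Linf}{\mathcal{L}_\infty^\eps}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}

\title{Ratio convergence and rates for the graph infinity Laplacian:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

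\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the two main theorems of Bungert, Calder and Roith (\emph{Ann.\ Appl.\ Probab.}, 2024). The first concerns convergence, concentration and ratio convergence of graph distances on a Poisson process. The second gives convergence rates for the graph infinity Laplace equation down to the connectivity threshold. We derive the ratio convergence and the rates from one doubling inequality for the graph distance, and we compare the discrete and continuum solutions along a single deterministic walk. Beyond elementary facts, we use only the Efron--Stein inequality and comparison with cones for infinity harmonic functions. The argument also shows that the time constant equals one, and it improves the exponent of $\log n/n$ in the rate at the connectivity threshold from $\frac1{9d}$ to $\frac1{7d}$.
\end{abstract}

\section{Introduction}

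In this paper we study the infinity Laplace equation on a random geometric graph over a Poisson process of intensity $n$ in $\R^d$. The length scale of the graph may be as small as a constant multiple of
\[
\ell_n:=\left(\frac{\log n}{n}\right)^{1/d},
\]
which is the order of the connectivity threshold. Bungert, Calder and Roith \cite{BCR24} proved that even at this scale the discrete solutions converge with an algebraic rate, and they deduced this from a theorem on first-passage percolation. Our purpose is to prove both results by a simpler argument. We first describe the earlier work on the two sides of the problem and what we take from it.

\medskip\noindent
\textbf{First-passage percolation:}
Kesten \cite{Kes93} proved exponential concentration of passage times on the lattice by martingale methods. Howard and Newman \cite{HN01} treated power weighted distances on a Poisson process, where isotropy turns concentration into approximate superadditivity. For random geometric graphs we refer to \cite{YCG11,DMPP16} and to the more recent works \cite{dLV24,DGM26}.

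The proof in \cite{BCR24} adds points to the Poisson process so that all distances become finite. It then establishes a version of Kesten's martingale inequality, near subadditivity, near superadditivity and near monotonicity of the expected distance, and finally bounds for the extrema of the distance over balls and their complements.

We keep the enriched process and the bound on the number of hops of a geodesic from \cite{BCR24}. Concentration of the distance $D$ then follows from the Efron--Stein inequality, applied to exponentials. This device is standard, see \cite[Section 3.6]{BLM13}, and variants of it were used for passage times in \cite{BR08,DHS14}. In place of the remaining steps we prove that, with high probability and a small error $\eta$,
\begin{equation}\label{eq:intro}
2D(x,y)\le D(x,z)+\eta\qquad\text{whenever}\quad 2|x-y|\le|x-z|.
\end{equation}
The reason is that a geodesic from $x$ to $z$ contains two consecutive pieces whose endpoints are at distance $|x-y|$, and by concentration and isotropy each piece is nearly as long as $D(x,y)$. This is a pathwise form of the cutting argument in \cite[Lemma 4.1]{HN01}. No subadditive limit theorem is needed, since a direct construction identifies the time constant.

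\medskip\noindent
\textbf{Lipschitz learning:}
Continuum limits for Lipschitz learning were obtained in \cite{LeG07,Cal19,RB23}, and rates for length scales much larger than $\ell_n$ in \cite{BCR23}. The method of \cite{BCR23,BCR24}, which we follow, builds on an observation of Armstrong and Smart \cite{AS10}: maximizing over balls of radius $\tau$ turns comparison with cones into a finite difference inequality. For the graph solution this inequality holds up to an error. To absorb the error, \cite{BCR24} relies on two perturbation lemmas, a comparison principle for an inhomogeneous equation, and several Lipschitz estimates from \cite{Sma10,AS12,BCR23}.

We replace these by Lemma~\ref{lem:walk}. Its proof uses the quadratic perturbation of \cite{Sma10,AS12} and follows steepest increments, in the spirit of \cite{LeG07,PSSW09,AS10}. Those works on perturbations first modify a solution in the region where its gradient is small. We simply cross that region along a straight line. We also keep the error in multiplicative form, and this is what improves the rate.

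\medskip\noindent
\textbf{Structure of this paper:}
Section~\ref{sec:setup} contains the definitions and the two theorems. The percolation theorem is proved in Sections~\ref{sec:bounds}--\ref{sec:ratio}, and the convergence rates in Section~\ref{sec:application}. No result of \cite{BCR23,BCR24} is used in the proofs.

\section{Setup and main results}\label{sec:setup}

\subsection{Paths and distances}

All balls $B(x,r)$ are closed. Let $P\subset\R^d$ be locally finite, let $h>0$, and let $x,y\in\R^d$. A sequence $p_1,\dots,p_m\in P$ is an \emph{admissible path} from $x$ to $y$ if $|p_{i+1}-p_i|\le h$ for all $i$, and if $p_1$ and $p_m$ are points of $P$ closest to $x$ and $y$, at distance at most $h/2$ from them. We set
\[
d_{h,P}(x,y):=\inf\Big\{\sum_{i=1}^{m-1}|p_{i+1}-p_i| \;:\; p_1,\dots,p_m\text{ is admissible from $x$ to $y$}\Big\}
\]
and call a minimizing path a \emph{geodesic}. The function $d_{h,P}$ is non-increasing in $h$. On $P$ it is the usual shortest path distance.

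Given $\delta>0$, we tile $\R^d$ by half-open \emph{boxes} of side length $\delta/(2\sqrt d)$, so that each box has diameter $\delta/2$. A locally finite set is \emph{full} if it meets every box. If $X$ is a homogeneous Poisson process, the \emph{enriched process} $\X$ is the full set obtained by adding to $X$ the center of every box that $X$ misses. The intersections of $\X$ with different boxes are independent.

For a process of unit intensity we use the scaling of \cite{BCR24}. We fix constants $k>d+1$ and $C''\ge1$, put
\[
\delta_s:=2\sqrt d\,\big(k\log(C''s)\big)^{1/d},\qquad s>1,
\]
and write $\X_s$ for the enriched process with $\delta=\delta_s$. A given box is then missed by $X$ with probability at most $s^{-k}$.

\subsection{Constants and symbols}

The letters $C,c>0$ denote constants that depend only on $d$ and may change from line to line. Constants $C_\Omega$ may also depend on the domain $\Omega$. We write $h_s\ll s$ if $h_s/s\to0$ as $s\to\infty$, and $t_+:=\max\{t,0\}$.

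\subsection{Main results}

The first result is \cite[Theorem 2.1]{BCR24}, where $\delta_s$ is abbreviated by its order $\log(s)^{1/d}$.

\begin{theorem}[Euclidean first-passage percolation]\label{thm:percolation}
Let $X$ be a Poisson process of unit intensity on $\R^d$, assume $\delta_s\le h_s\ll s$, and write $D_s:=d_{h_s,\X_s}$.
\begin{enumerate}
\item {\bf (Convergence)} We have
\[
\lim_{s\to\infty}\frac{\E D_s(0,se_1)}{s}=1\qquad\text{and}\qquad\lim_{s\to\infty}\frac{d_{h_s,X}(0,se_1)}{s}=1\quad\text{almost surely}.
\]
\item {\bf (Concentration)} For all $s>1$, $t\ge h_s$ and $\lambda\ge0$,
\[
\P\Big(|D_s(0,te_1)-\E D_s(0,te_1)|>\lambda\,\delta_s\sqrt{t/h_s}\Big)\le Ce^{-c\lambda}.
\]
\item {\bf (Ratio convergence)} For all sufficiently large $s$,
\[
\left|\frac{\E D_s(0,se_1)}{\E D_s(0,2se_1)}-\frac12\right|\le C\,\frac{\delta_s\log s}{\sqrt{h_s\,s}}.
\]
\end{enumerate}
\end{theorem}

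\begin{proof}
The first item is Propositions~\ref{prop:mean} and~\ref{prop:as}, the second is a case of Theorem~\ref{thm:concentration}, and the third is Corollary~\ref{cor:ratio}.
\end{proof}

\begin{remark}
In \cite{BCR24} the limit in the first item is an unspecified constant $\sigma\ge1$, the scale $h_s$ is assumed to be monotone, and the third item has an additional term $Ch_s/s$. The value $\sigma=1$ corrects a side remark made there after Theorem 4.4. It agrees with what is known for hop counts as the degree tends to infinity \cite{DMPP16,DGM26}.
\end{remark}

For a function $v$ on a locally finite set $P$ and $p\in P$, the graph infinity Laplacian is
\[
\Linf v(p):=\max_{q}\frac{v(q)-v(p)}{|q-p|}+\min_{q}\frac{v(q)-v(p)}{|q-p|},
\]
where $q$ ranges over the \emph{neighbors} of $p$, that is, the points of $P$ with $0<|q-p|\le\eps$. The continuum operator is $\Delta_\infty u:=\langle\nabla u,\nabla^2u\,\nabla u\rangle$.

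\begin{theorem}[Convergence rates]\label{thm:rates}
Let $\Omega\subset\R^d$ be open and bounded, let $g:\overline\Omega\to\R$ be Lipschitz, and let $u\in C(\overline\Omega)$ be the viscosity solution of $\Delta_\infty u=0$ in $\Omega$ with $u=g$ on $\partial\Omega$. Let $X_n$ be a Poisson process of intensity $n\ge2$ on $\R^d$, assume
\[
K\ell_n\le\eps\le\tau/K,\qquad 0<\tau<1,
\]
and let $u_n:X_n\cap\overline\Omega\to\R$ solve
\[
\begin{cases}
\Linf u_n(p)=0&\text{if }\dist(p,\partial\Omega)>\eps,\\
u_n(p)=g(p)&\text{if }\dist(p,\partial\Omega)\le\eps.
\end{cases}
\]
There is $K_0=K_0(d,\Omega)$ such that for all $K\ge K_0$ and $\lambda\ge0$, with probability at least $1-\exp(-cK^d\log n)-Ce^{-\lambda}$,
\[
\sup_{X_n\cap\overline\Omega}|u-u_n|\le C_\Omega\Lip(g)\Big(\tau+\min\{1,\sqrt{\mathcal E}\}\Big),
\qquad\text{where}\quad
\mathcal E:=\frac{K(\log n+\lambda)\,\ell_n}{\sqrt{\tau^3\eps}}+\frac{\eps}{\tau^2}.
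\]
\end{theorem}

\begin{remark}
Since $\min\{1,\sqrt{\mathcal E}\}\le\sqrt[3]{\mathcal E}$, this implies \cite[Theorem 2.3]{BCR24}. The factor $K$ occurs in that paper too (see its Theorem 6.2), and is absorbed there into the implicit constant, along with the dependence on $\Omega$ and $g$.
\end{remark}

\begin{corollary}
Fix $K$ sufficiently large and let $\eps=K\ell_n$ in Theorem~\ref{thm:rates}. Then
\[
\limsup_{n\to\infty}\frac{\sup_{X_n\cap\overline\Omega}|u-u_n|}{(\log n)^{2/7}\,\ell_n^{1/7}}<\infty\qquad\text{almost surely}.
\]
\end{corollary}

\begin{proof}
Take $\lambda=2\log n$ and $\tau=(\log n)^{2/7}\ell_n^{1/7}$. For large $n$ this choice is admissible and $\mathcal E\le C\sqrt K\,\tau^2$. The exceptional probabilities are summable, so the Borel--Cantelli lemma applies.
\end{proof}

The corresponding rate in \cite{BCR24} is $(\log n)^{2/9}\ell_n^{1/9}$. We do not claim that the new exponent is optimal.

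\section{Bounds and convergence in expectation}\label{sec:bounds}

\subsection{Bounds}

We begin with the deterministic properties of the distance. Part (c) allows us to cut a path at arbitrary points, or to delete a few of its vertices, at a cost of order $\delta$.

\begin{lemma}\label{lem:bounds}
Let $P$ be full, let $h\ge\delta$, and write $D:=d_{h,P}$. Then geodesics exist, and the following hold for all points of $\R^d$.
\begin{enumerate}
\item[(a)] $|x-y|-\delta\le D(x,y)\le C(|x-y|+\delta)$.
\item[(b)] $D(x,z)\le D(x,y)+D(y,z)+\delta$. In particular,
\begin{equation}\label{eq:lip}
|D(x,y)-D(x',y')|\le C(|x-x'|+|y-y'|+\delta).
\end{equation}
\item[(c)] If a polygon from $x$ to $y$ has length $L$, has steps of size at most $h$, and has at most four vertices outside $P$, then $D(x,y)\le L+C\delta$.
\item[(d)] There is $C_0=C_0(d)$ such that $d_{h,P'}(x,y)=D(x,y)$ for every locally finite set $P'$ that agrees with $P$ in $B(x,C_0(|x-y|+\delta))$.
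\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $\R^d$ is within $\delta/2$ of $P$. Any two points in the same box or in adjacent boxes are within $\delta\le h$ of each other.

(a) The lower bound is the triangle inequality. For the upper bound, take points of $P$ closest to $x$ and $y$ and link their boxes by a chain of at most $C(1+|x-y|/\delta)$ adjacent boxes. Choosing a point of $P$ in each box gives an admissible path. Since $P$ is locally finite, a shortest path exists.

(b) Two points of $P$ closest to $y$ are within $\delta$ of each other, so the two geodesics can be joined by one step of at most this size. Together with (a) this gives \eqref{eq:lip}.

(c) The polygon splits into a bounded number of paths in $P$ and single steps. By (b) it suffices to treat a single step, so let $|x-y|\le h$. If $|x-y|\le\delta$, we use (a). Otherwise we move $x$ and $y$ towards each other by $\delta/2$ each, to points $x'$ and $y'$. Points of $P$ closest to $x'$ and $y'$ are at distance at most $|x'-y'|+\delta=|x-y|\le h$. Hence $D(x',y')\le|x-y|$, and \eqref{eq:lip} gives the claim.

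(d) For large $C_0$ the two sets have the same closest points to $x$ and to $y$, and every admissible path whose length obeys the upper bound in (a) stays in the ball. So $P$ and $P'$ have the same such paths, and there is at least one.
\end{proof}

From now until the end of Section~\ref{sec:ratio}, $X$ is a homogeneous Poisson process, $h\ge\delta$, and $D:=d_{h,\X}$. The intensity is arbitrary unless we specify it.

\subsection{Convergence in expectation}

\begin{proposition}\label{prop:mean}
If $X$ has unit intensity, then $s-\delta\le\E D(0,se_1)\le s+C(1+s/\delta)$ for all $s>0$. In particular, $\E D_s(0,se_1)/s\to1$ in Theorem~\ref{thm:percolation}.
\end{proposition}

\begin{proof}
The lower bound is Lemma~\ref{lem:bounds}(a). Let $m:=\lceil2s/\delta\rceil$ and $x_j:=(js/m)e_1$ for $0\le j\le m$. Let $p_j\in\X$ be closest to $x_j$, and put $\xi_j:=|p_j-x_j|$. We claim that
\[
D(p_j,p_{j+1})\le s/m+C(\xi_j+\xi_{j+1}).
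\]
If $\xi_j+\xi_{j+1}\le\delta/2$, then $|p_j-p_{j+1}|\le\delta\le h$ and a single step suffices. Otherwise Lemma~\ref{lem:bounds}(a) bounds the left side by $C\delta\le2C(\xi_j+\xi_{j+1})$. Now sum over $j$ and use $\E\xi_j\le\E\dist(0,X)\le C$. The last assertion follows from $1\ll\delta_s\ll s$.
\end{proof}

\section{Concentration of measure and almost sure convergence}

\subsection{Concentration of measure}

Let $F$ be a bounded function of finitely many independent random elements, and let $F_i$ be its value after the $i$-th element has been replaced by an independent copy. The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} states that
\begin{equation}\label{eq:ES}
\Var F\le\frac12\sum_i\E(F_i-F)^2.
\end{equation}
We include the proof of the following standard consequence, compare \cite[Section 3.6]{BLM13}.

\begin{lemma}\label{lem:ES}
Let $Y$ be such a function and assume $\sum_i(Y_i-Y)_+^2\le1$ almost surely. Then $\P(|Y-\E Y|>\lambda)\le2e^{4-\lambda}$ for all $\lambda\ge0$.
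\end{lemma}

\begin{proof}
We may assume $\E Y=0$. Let $|\theta|\le1$. The pair $(Y,Y_i)$ is exchangeable and $Y_i\le Y+1$. Hence \eqref{eq:ES} and the mean value theorem give
\[
\E e^{\theta Y}-\big(\E e^{\theta Y/2}\big)^2
\le\sum_i\E\Big[\big(e^{\theta Y_i/2}-e^{\theta Y/2}\big)^2\,1_{\{Y_i>Y\}}\Big]
\le\frac{e\theta^2}{4}\,\E e^{\theta Y}.
\]
For $\psi(\theta):=\log\E e^{\theta Y}$ this means
\[
\psi(\theta)\le2\psi(\theta/2)-\log(1-e\theta^2/4)\le2\psi(\theta/2)+2\theta^2.
\]
By iteration, $\psi(\theta)\le2^j\psi(2^{-j}\theta)+4\theta^2$ for every $j$. The first term tends to $\theta\psi'(0)=0$. So $\psi(\pm1)\le4$, and Markov's inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thm:concentration}
For all $x,y\in\R^d$ and $\lambda\ge0$,
\[
\P\Big(|D(x,y)-\E D(x,y)|>\lambda\,\delta\sqrt{1+|x-y|/h}\Big)\le Ce^{-c\lambda}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bounds}(a) and (d), $T:=D(x,y)$ is a bounded function of the contents of finitely many boxes. Let $T_Q$ be its value after the content of the box $Q$ has been resampled. The resampled set is again full.

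Choose a geodesic $p_1,\dots,p_m$ with the fewest vertices. Then $|p_i-p_j|>h$ whenever $|i-j|\ge2$, since otherwise we could skip the vertices in between. This has two consequences. First, two consecutive steps have total length greater than $h$, so
\[
m\le2+2T/h\le C(1+|x-y|/h).
\]
Second, each box contains at most two of the $p_i$. Therefore the polygon $x,p_1,\dots,p_m,y$, whose length is at most $T+\delta$, has at most four vertices outside the resampled set. By Lemma~\ref{lem:bounds}(c), $T_Q\le T+C\delta$.

If $Q$ contains no $p_i$ and does not meet $B(x,\delta/2)\cup B(y,\delta/2)$, the geodesic remains admissible and $T_Q\le T$. This is the case for all but $m+C$ boxes. Hence
\[
\sum_Q(T_Q-T)_+^2\le C\delta^2(1+|x-y|/h),
\]
and we apply Lemma~\ref{lem:ES} to $T$ divided by the square root of the right side.
\end{proof}

\subsection{Almost sure convergence}

\begin{proposition}\label{prop:as}
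Under the assumptions of Theorem~\ref{thm:percolation}, $d_{h_s,X}(0,se_1)/s\to1$ almost surely.
\end{proposition}

\begin{proof}
By definition $d_{h_s,X}(0,se_1)\ge s-h_s$, so only the upper bound needs proof. For integers $j\ge2$ let $\hat D_j:=d_{\delta_j,\X_j}$. Proposition~\ref{prop:mean} and Theorem~\ref{thm:concentration}, with $\lambda$ a large multiple of $\log j$, give $\hat D_j(0,je_1)\le j+o(j)$ outside an event of probability $Cj^{-2}$. For large $j$ the sets $X$ and $\X_j$ agree in $B(0,C_0(j+1+\delta_j))$ outside an event of probability $Cj^{d-k}$. Both probabilities are summable. So almost surely, for all large $j$ and all $s\in[j,j+1]$,
\[
d_{h_s,X}(0,se_1)\le d_{\delta_j,X}(0,se_1)=\hat D_j(0,se_1)\le\hat D_j(0,je_1)+C\delta_j\le j+o(j).
\]
Here we used $h_s\ge\delta_j$, Lemma~\ref{lem:bounds}(d) and \eqref{eq:lip}.
\end{proof}

\section{The doubling inequality and ratio convergence}\label{sec:ratio}

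Let $\mathsf p$ be the probability that $X$ misses a given box. In this section we fix a range $R$ such that
\begin{equation}\label{eq:range}
\delta\le h\le R,\qquad \mathsf p\,(R/\delta)^d\le c_0,
\end{equation}
where $c_0=c_0(d)>0$ is chosen in the next proof. We put $w:=\delta\sqrt{R/h}\ge\delta$. By Theorem~\ref{thm:concentration}, $w$ bounds the order of the fluctuations of $D$ in this range.

\subsection{The doubling inequality}

The enriched process is not isotropic, but its expected distances nearly are.

\begin{lemma}\label{lem:isotropy}
If $|x-y|=|x'-y'|\le R$, then $|\E D(x,y)-\E D(x',y')|\le Cw$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounds}(d), $d_{h,X}(x,y)=D(x,y)$ unless $X$ misses one of at most $C(R/\delta)^d$ given boxes. We choose $c_0$ so that this has probability at most $1/4$. By Theorem~\ref{thm:concentration}, the interval of radius $Cw$ around $\E D(x,y)$ then carries more than half of the law of $d_{h,X}(x,y)$, provided $C$ is large. The same holds for $(x',y')$. The two laws coincide because the law of $X$ is invariant under isometries. Hence the two intervals intersect.
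\end{proof}

We can now prove \eqref{eq:intro}.

\begin{proposition}[Doubling inequality]\label{prop:doubling}
Let $A\subset\R^d$ be covered by $N\ge2$ boxes and let $\lambda\ge0$. With probability at least $1-Ce^{-\lambda}$, the inequality
\[
2D(x,y)\le D(x,z)+Cw(\log N+\lambda)
\]
holds for all $x,y,z\in\R^d$ such that $r:=|x-y|$ satisfies $r\le R$, $2r\le|x-z|$ and $B(x,2r)\subset A$.
\end{proposition}

\begin{proof}
Put $\eta:=w(\log N+\lambda)$. Consider the pairs of centers of the $N$ boxes that are at distance at most $2R$. By Theorem~\ref{thm:concentration} and a union bound, with probability at least $1-Ce^{-\lambda}$ we have $|D-\E D|\le C\eta$ for all these pairs. Since \eqref{eq:lip} holds for both $D$ and $\E D$, the bound extends to all pairs of points of $A$ at distance at most $R$. With Lemma~\ref{lem:isotropy} we obtain, on this event,
\begin{equation}\label{eq:uniform}
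D(x,y)\le D(x',y')+C\eta\qquad\text{for all }x,y,x',y'\in A\text{ with }|x-y|=|x'-y'|\le R.
\end{equation}

Let $x,y,z$ be as in the statement. Adding $x$ and $z$ to the ends of a geodesic between them gives a polygon of length at most $D(x,z)+\delta$. Let $y_1$ be the first point of this curve at distance $r$ from $x$. Since $|z-y_1|\ge r$, there is a first point $y_2$ after $y_1$ at distance $r$ from $y_1$. Both points lie in $B(x,2r)\subset A$. By \eqref{eq:uniform} and Lemma~\ref{lem:bounds}(c), applied to the two pieces,
\[
2D(x,y)-C\eta\le D(x,y_1)+D(y_1,y_2)\le D(x,z)+C\delta.\qedhere
\]
\end{proof}

\subsection{Ratio convergence rates}

\begin{corollary}\label{cor:ratio}
The third item of Theorem~\ref{thm:percolation} holds.
\end{corollary}

\begin{proof}
Take $\delta=\delta_s$, $h=h_s$ and $R=s$. Since $\mathsf p\le s^{-k}$, condition \eqref{eq:range} holds for large $s$. Let $Z:=2D(0,se_1)-D(0,2se_1)$. We apply Proposition~\ref{prop:doubling} with $A=B(0,2s)$ and $N\le Cs^d$, and integrate the tail bound to get $\E Z\le Cw\log s$. On the other hand, Lemmas~\ref{lem:bounds}(b) and~\ref{lem:isotropy} give
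\[
\E Z\ge\E D(0,se_1)-\E D(se_1,2se_1)-\delta\ge-Cw.
\]
It remains to divide by $2\E D(0,2se_1)\ge2s$ and to note that $w/s=\delta_s/\sqrt{h_ss}$.
\end{proof}

\section{Application to Lipschitz learning}\label{sec:application}

\subsection{Comparison with cones}

We use one fact about the continuum equation, due to Crandall, Evans and Gariepy \cite{CEG01}. Let $u\in C(\overline\Omega)$ be a viscosity solution of $\Delta_\infty u=0$, let $O\subset\Omega$ be open, and let $\varphi=\alpha+\beta|\cdot-x_0|$ with $\alpha,\beta\in\R$ and $x_0\notin O$. If $u\le\varphi$ on $\partial O$, then $u\le\varphi$ in $O$, and the same holds with both inequalities reversed. (This is usually stated for $\overline O\subset\Omega$. The general case follows by applying it to the sets $\{x\in O:u>\varphi+t\}$, $t>0$.)

The discrete counterpart is also known \cite[Theorem 3.2]{BCR23}, and we prove the form that we need. For $V\subset P$, let $\partial V$ be the set of points of $P\setminus V$ that have a neighbor in $V$.

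\begin{lemma}\label{lem:cones}
Let $P$ be full, $\eps\ge\delta$ and $D:=d_{\eps,P}$. Let $v:P\to\R$ satisfy $\Linf v=0$ on a finite set $V\subset P$, and let $p\in P$ and $\beta\ge0$. If $v\le v(p)+\beta D(p,\cdot)$ on $\partial V$, then the same holds on $V$.
\end{lemma}

\begin{proof}
Otherwise the maximum $\beta'$ of $(v(q)-v(p))/D(p,q)$ over $q\in V\setminus\{p\}$ exceeds $\beta$, and $v\le v(p)+\beta'D(p,\cdot)$ on $V\cup\partial V$. Choose a maximizer $q$ with the largest value of $v$. Its predecessor $q^-$ on a geodesic from $p$ lies in $V\cup\partial V$, so $v(q)-v(q^-)\ge\beta'|q-q^-|$. Since $\Linf v(q)=0$, some neighbor $q^+$ satisfies $v(q^+)-v(q)\ge\beta'|q^+-q|$. It follows that
\[
v(q^+)\ge v(p)+\beta'D(p,q^+)\qquad\text{and}\qquad v(q^+)>v(q)>v(p).
\]
Thus $q^+\ne p$, and $q^+\notin\partial V$ because $\beta'>\beta$. So $q^+$ is a maximizer in $V$ with a larger value of $v$, which is a contradiction.
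\end{proof}

\subsection{An approximate comparison principle}

For $f:\R^d\to\R$ we define the increments at scale $\tau$ by
\[
S^+f(x):=\sup_{B(x,\tau)}f-f(x),\qquad S^-f(x):=f(x)-\inf_{B(x,\tau)}f.
\]

\begin{lemma}\label{lem:walk}
Let $U\subset\R^d$ be bounded, $0<\tau\le1$ and $\kappa>0$. Let $a,b:\R^d\to[-M,M]$ attain their extrema on every ball, and assume
\[
(1-\kappa)S^-a\le S^+a\qquad\text{and}\qquad S^+b\le S^-b\qquad\text{in }U.
\]
Then
\[
\sup_{\R^d}(a-b)\le\sup_{\R^d\setminus U}(a-b)+C'\sqrt{\kappa/\tau},
\]
where $C'$ depends only on $M$ and an upper bound for $\diam U$.
\end{lemma}

\begin{proof}
Put $\gamma:=3\sqrt{\kappa/\tau}$. We may assume $\gamma M\le1/4$, since otherwise $4M\le16M^2\gamma$ and there is nothing to prove.

\textbf{Step 1: Perturbation.}
Let $\tilde a:=a+\gamma a^2$. The derivative of $t\mapsto t+\gamma t^2$ lies in $[\frac12,\frac32]$ for $|t|\le M$. Hence this map is increasing, and
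\[
S^\pm\tilde a=(1+2\gamma a)S^\pm a\pm\gamma(S^\pm a)^2.
\]
In $U$ we therefore have $S^+\tilde a-S^-\tilde a\ge S^-a\,(\gamma S^-a-\frac32\kappa)$. If $S^-\tilde a\ge\gamma\tau$, then $S^-a\ge\frac23\gamma\tau$, and so $\gamma S^-a\ge6\kappa$. With $\nu:=3\gamma\tau\kappa>0$ we obtain
\begin{equation}\label{eq:strict}
S^-\tilde a(x)\ge\gamma\tau\quad\Longrightarrow\quad S^+\tilde a(x)\ge S^-\tilde a(x)+\nu,\qquad x\in U.
\end{equation}

\textbf{Step 2: The walk.}
For $x\in U$ let $\mu(x):=\max\{\gamma\tau,\,S^+\tilde a(x),\,S^-b(x)\}$. By \eqref{eq:strict} and $S^+b\le S^-b$,
\begin{equation}\label{eq:increments}
|\tilde a(y)-\tilde a(x)|\le\mu(x)\quad\text{and}\quad|b(y)-b(x)|\le\mu(x)\qquad\text{for all }y\in B(x,\tau).
\end{equation}
Start at any point of $U$. As long as the current point $x$ is in $U$, move to a point $y\in B(x,\tau)$ by the first of these rules that applies:
\begin{enumerate}
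\item[(i)] if $\mu(x)=\gamma\tau$, take $y=x+\tau e_1$;
\item[(ii)] if $\mu(x)=S^+\tilde a(x)$, take $y$ with $\tilde a(y)=\tilde a(x)+\mu(x)$;
\item[(iii)] if $\mu(x)=S^-b(x)$, take $y$ with $b(y)=b(x)-\mu(x)$.
\end{enumerate}
By \eqref{eq:increments}, a step of type (i) lowers $\tilde a-b$ by at most $2\gamma\tau$, and the other steps do not lower it.

Suppose that a step of type (ii) or (iii) ends at $y\in U$. Applying \eqref{eq:increments} with $x$ and $y$ interchanged shows $\mu(y)\ge\mu(x)>\gamma\tau$. So all steps of type (i) come first. They follow a straight line, and hence there are at most $1+\diam(U)/\tau$ of them. After a step of type (ii) we have $S^-\tilde a(y)\ge\mu(x)$, and \eqref{eq:strict} gives $\mu(y)\ge\mu(x)+\nu$. As $\mu$ is bounded, there are only finitely many such steps. All later steps are of type (iii), and each lowers the bounded function $b$ by more than $\gamma\tau$.

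The walk therefore leaves $U$, and along the way $\tilde a-b$ drops by at most $2\gamma(\diam U+1)$. Since $0\le\tilde a-a\le\gamma M^2$, the lemma follows.
\end{proof}

\subsection{Convergence rates}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
By homogeneity, and after subtracting a constant, we may assume $\Lip(g)\le1$ and $|g|\le\diam\Omega$. We extend $g$ to $\R^d$ with the same two bounds and set $u:=g$ outside $\Omega$. Let $\rho(x):=\dist(x,\R^d\setminus\Omega)$.

\textbf{Step 1: The good event.}
Take $\delta:=K\ell_n$, $h:=\eps$ and $R:=\tau$. Let $P$ be the enrichment of $X_n$ and $D:=d_{\eps,P}$. With $K_0\ge2$ we have $\delta\le\eps\le\tau/2$, and
\[
\mathsf p=\exp\big(-(2\sqrt d)^{-d}K^d\log n\big),\qquad\delta^{-d}=\frac{n}{K^d\log n}.
\]
If $K_0$ is large, it follows that $\Omega$ meets at most $n$ boxes, that $(R/\delta)^d\le n$, and that $n\mathsf p\le\exp(-cK^d\log n)\le c_0$. In particular \eqref{eq:range} holds. Hence, with the probability stated in the theorem, $P\cap\Omega=X_n\cap\Omega$ and the conclusion of Proposition~\ref{prop:doubling} holds for $A=\Omega$ with the error
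\[
\eta:=C(\log n+\lambda)\,\delta\sqrt{\tau/\eps}.
\]
We work on this event from now on. Define $v:=u_n$ on $P\cap\Omega$ and $v:=g$ on $P\setminus\Omega$. Then $\Linf v=0$ on $I:=\{p\in P:\rho(p)>\eps\}$, and $v=g$ on $P\setminus I$.

\textbf{Step 2: Boundary estimates.}
We claim that
\begin{equation}\label{eq:boundary}
|u-g|\le2\rho\quad\text{on }\R^d,\qquad|v-g|\le C(\rho+\delta)\quad\text{on }P.
\end{equation}
Let $x\in\Omega$ and let $y\in\partial\Omega$ be closest to $x$. Comparison with the cones $g(y)\pm|\cdot-y|$ in $\Omega$ gives $|u(x)-g(y)|\le\rho(x)$, which proves the first bound. If $x\in I$, choose $p\in P$ within $\delta/2$ of $y$, so that $p\notin I$. On $P\setminus I$ we have $|v-v(p)|=|g-g(p)|\le D(p,\cdot)$. Lemma~\ref{lem:cones}, applied to $\pm v$ on $I$, yields $|v(x)-g(p)|\le D(p,x)\le C(\rho(x)+\delta)$. This proves the second bound.

In particular, $|u|,|v|\le C_\Omega$. We now set
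\[
a(x):=\max_{P\cap B(x,\tau)}v,\qquad b(x):=\min_{B(x,\tau)}u,\qquad U:=\{x\in\R^d:\rho(x)>2\tau\}.
\]
The function $a$ takes finitely many values on each ball and $b$ is continuous, so both attain their extrema on balls. If $x\notin U$, then $\rho\le3\tau$ on $B(x,\tau)$. Thus \eqref{eq:boundary} implies
\begin{equation}\label{eq:outside}
a-b\le C\tau\qquad\text{on }\R^d\setminus U.
\end{equation}

\textbf{Step 3: The inequality for $b$.}
This step is from \cite{AS10}. Let $x\in U$ and $m:=\min_{B(x,2\tau)}u$. Comparison with cones in the punctured ball gives
\[
u\ge u(x)-\frac{u(x)-m}{2\tau}\,|\cdot-x|\qquad\text{in }B(x,2\tau),
\]
and hence $2b(x)\ge u(x)+m$. On $B(x,\tau)$ the function $b$ is at most $u(x)$, and its minimum is $m$. Therefore
\[
S^+b(x)\le u(x)-b(x)\le b(x)-m=S^-b(x).
\]

\textbf{Step 4: The inequality for $a$.}
Let $x\in U$, and let $y$ minimize $a$ on $B(x,\tau)$. The ball $B(y,\tau)$ contains a ball of radius $\delta/2$ that contains $x$. Hence it contains a point $p\in P$ with $|p-x|\le\delta$, and $v(p)\le a(y)$. Choose $q\in P\cap B(x,\tau)$ with $v(q)=a(x)$. Then
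\[
S^-a(x)\le v(q)-v(p)=:\alpha.
\]
Let $V:=P\cap B(x,2\tau-\eps)$, so that $q\in V\subset I$. Every $z\in\partial V$ satisfies $2\tau-\eps<|z-x|\le2\tau$. Consequently
\begin{equation}\label{eq:sphere}
v(z)\le a\big(\tfrac{x+z}2\big)\le v(p)+\alpha+S^+a(x)\qquad\text{and}\qquad|z-p|\ge2(\tau-\eps)\ge\tau.
\end{equation}
Let $q'$ be the point of $B(p,\tau-\eps)$ closest to $q$, so that $|q-q'|\le2\eps$. Since $B(p,2(\tau-\eps))\subset\Omega$, the doubling inequality applies to the triple $p,q',z$. Together with \eqref{eq:lip} and $D(p,z)\ge\tau$ it gives
\[
2D(p,q)\le D(p,z)+\eta+C\eps\le(1+\kappa)D(p,z),\qquad\kappa:=\frac{\eta+C\eps}{\tau}.
\]
By \eqref{eq:sphere} we may apply Lemma~\ref{lem:cones} with $\beta:=(\alpha+S^+a(x))/\min_{z\in\partial V}D(p,z)$. We obtain
\[
\alpha\le\beta D(p,q)\le\frac{1+\kappa}{2}\big(\alpha+S^+a(x)\big).
\]
Rearranging and using $0\le S^-a(x)\le\alpha$, we find $(1-2\kappa)S^-a(x)\le S^+a(x)$.

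\textbf{Step 5: Conclusion.}
By Steps 3 and 4, Lemma~\ref{lem:walk} applies with $2\kappa$ in place of $\kappa$. Using \eqref{eq:outside} and $\kappa/\tau\le C\mathcal E$, we get
\[
v-u\le a-b\le C\tau+C_\Omega\sqrt{\mathcal E}\qquad\text{on }P.
\]
The same argument applies to $-u$, $-v$ and $-g$ on the same event. Since also $|u-v|\le C_\Omega$, the proof is complete.
\end{proof}

\end{document}
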